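\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\MM}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Rel}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tens}{\otimes}
\newcommand{\varps}{\varepsilon}
\newcommand{\bone}{\beta_1^{(2)}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
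\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The first $\ell^2$-Betti number and fusion rules]{On the first $\ell^2$-Betti number and the fusion rules of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the first $\ell^2$-Betti number of a finitely generated discrete quantum group of Kac type, and more generally of a finitely generated rigid $C^*$-tensor category, is given by an explicit formula in the fusion rules and the dimensions of the irreducible objects. It vanishes whenever the fusion rules are those of a connected compact Lie group.
\end{abstract}

\maketitle

\section*{Introduction}

Discrete quantum groups arise as the duals of Woronowicz' compact quantum groups \cite{woronowicz}, and much of the analytic theory of discrete groups is by now available for them. This includes $\ell^2$-Betti numbers, which Kyed \cite{kyed-homology} defined for quantum groups of Kac type and which Popa-Shlyakhtenko-Vaes \cite{psv} carried over to rigid $C^*$-tensor categories and subfactors. Outside the amenable case \cite{kyed-coamenable}, they have mostly been computed one family at a time. Using quantum Cayley trees, Vergnioux \cite{vergnioux} proved that $\bone(\hat O_n^+)=0$ and $\bone(\hat U_n^+)\neq0$, and Collins-H\"artel-Thom \cite{cht} extended the first result to all degrees. Kyed and Raum \cite{kyed-raum} then confirmed Vergnioux's conjecture that $\bone(\hat U_n^+)=1$. Further computations and vanishing criteria appear in \cite{bkr,krvv,psv,valvekens}. The closest general result is due to Kyed-Raum-Vaes-Valvekens \cite{krvv}, who showed that the $\ell^2$-Betti numbers of $\hat\GG$ depend only on the representation category of $\GG$. That category, with all its intertwiners and $6j$-symbols, is a much finer object than its fusion rules. Our main theorem shows that in degree one the fusion rules and the dimensions suffice.

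To state it, let $\GG$ be a compact matrix quantum group with a self-conjugate fundamental corepresentation $u$. Denote by $\Irr$ the set of its irreducible corepresentations and by $d(x)$ the dimension of $x$. For a function $\psi\colon\Irr\to\RR$ and a corepresentation $x$ containing each $z\in\Irr$ with multiplicity $n_z$, consider the mean value
\[
\psi(x):=\frac1{d(x)}\sum_{z\in\Irr}n_z\,d(z)\,\psi(z),
\]
and put $(L\psi)(y):=\psi(u\tens y)$ and $(R\psi)(y):=\psi(y\tens u)$ for $y\in\Irr$. We call $\psi$ \emph{admissible} if $L\psi=R\psi=\psi+1$, and we define the \emph{energy} of an admissible function by
\[
\E(\psi):=\sum_{y\in\Irr}d(y)^2\,\Big(\big((L-1)(R-1)\psi^2\big)(y)-2\Big),
\]
where $\psi^2$ is the pointwise square of $\psi$ on $\Irr$. All terms of this series turn out to be non-negative.

\begin{theoremletter}\label{thm-A}
For every compact matrix quantum group $\GG$ of Kac type one has
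\[
\bone(\hat\GG)=\max\Big\{\frac4{\E(\psi)}\ \Big|\ \psi\text{ admissible},\ \E(\psi)<\infty\Big\},
\]
where the maximum of the empty set is $0$. In particular, $\bone(\hat\GG)$ depends only on the fusion rules of $\GG$ and the dimensions of its irreducible corepresentations.
\end{theoremletter}

The right hand side makes sense in any rigid $C^*$-tensor category generated by a self-conjugate object $u$, with $d$ the intrinsic dimension, and the result remains true there. It thus covers compact matrix quantum groups which are not of Kac type, as well as the bimodule categories of finite index subfactors.

\begin{theoremletter}\label{thm-B}
The same formula computes $\bone(\C)$ for every finitely generated rigid $C^*$-tensor category $\C$.
\end{theoremletter}

The proof attaches to $\psi$ an operator valued mixed second difference, its Hessian. The $\ell^2$-Betti number is the solution of an extremal problem for the Hilbert-Schmidt norm of this operator. The operator itself depends on the $6j$-symbols, but a commuting square argument shows that its norm does not. Several ingredients are familiar. The passage from a cocycle $c$ to the function $\|c\|^2$ is the one used for quantum groups in \cite{kyed-T}, the averaging which makes this function central is in the spirit of \cite{brannan}, and the summand in $\E$ is a mixed version of the iterated gradient of Bakry and \'Emery \cite{bakry-emery}. For a discrete group, the extremal function is a multiple of the difference between the free and the wired effective resistance, whose relation to $\bone$ is classical; see \cite{lyons-peres}.

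The formula yields a vanishing theorem which requires no knowledge of the category at hand.

\begin{theoremletter}\label{thm-C}
Let $\C$ be a finitely generated rigid $C^*$-tensor category with commutative fusion rules. If $\bone(\C)>0$, then the number of irreducible objects of dimension at most $D$ is $O(\log D)$ as $D\to\infty$. If the fusion rules are those of a connected compact Lie group, then $\bone(\C)=0$, whatever the dimensions.
\end{theoremletter}

For the $q$-deformations of simple Lie groups, the last statement was accessible through \cite{psv} in rank one and through property (T) \cite{arano} in higher rank. The logarithmic bound is sharp: Remark \ref{rem:fib} describes a category with commutative fusion rules and $\bone=1/(2\sqrt5)$. We also obtain short proofs, from the fusion rules alone, of $\bone(\hat O_n^+)=0$ and $\bone(\hat U_n^+)=1$. Our results concern degree one only, and they do not settle the question, discussed in \cite{kyed-raum}, of whether $L\hat U_n^+$ is a free group factor for $n\geq3$.

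Section \ref{sec:prelim} fixes notation and expresses $\bone$ as the trace of a projection. Section \ref{sec:main} contains the proof of Theorem \ref{thm-A} and the applications, and Theorem \ref{thm-B} is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compact quantum groups of Kac type}\label{sec:kac}

We refer to \cite{neshveyev-tuset,woronowicz} for the general theory. Let $\GG$ be a compact matrix quantum group of Kac type. We write $A=\Pol(\GG)$, $M=L^\infty(\GG)$ and $L^2=L^2(\GG)$, and we denote by $\varps$ the counit and by $h$ the tracial Haar state. Inner products are linear in the second variable.

Corepresentations are finite dimensional and unitary, and are viewed as matrices $x=(x_{ij})$ over $A$. The character of $x$ is $\chi_x=\sum_ix_{ii}$, its algebra of self-intertwiners is $\End(x)$, and the trivial corepresentation is $\one$. The Kac assumption has three standard consequences which we shall use:
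\begin{enumerate}
\item the matrix $\bar x=(x_{ij}^*)$ is unitary;
\item the elements $\sqrt{d(y)}\,y_{st}$, $y\in\Irr$, form an orthonormal basis of $L^2$;
\item the two partial traces map $\End(v\tens w)$ into $\End(v)$ and $\End(w)$, respectively.
\end{enumerate}
We fix a fundamental corepresentation $u$ equivalent to $\bar u$ and put $N=d(u)$. Thus $\chi_u=\chi_u^*$, and every irreducible is contained in a tensor power of $u$.

\subsection{Random walks on the fusion rules}\label{sec:walks}

This subsection applies equally to rigid $C^*$-tensor categories, with the categorical traces in place of the ordinary ones. For objects $v,w$ we define Markov operators on functions on $\Irr$ by
\[
(L_v\psi)(y)=\psi(v\tens y),\qquad(R_w\psi)(y)=\psi(y\tens w),
\]
so that $L=L_u$ and $R=R_u$. Every $L_v$ commutes with every $R_w$, and $L_{u^{\tens k}}=L^k$, $R_{u^{\tens k}}=R^k$. By Frobenius reciprocity these operators preserve the measure with weights $d(y)^2$. They are therefore contractions on the corresponding Hilbert space $\ell^2(\Irr,d^2)$.

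Denote by $\psi_x\in\End(x)$ the operator acting as $\psi(z)$ on the $z$-isotypic part of $x$, and by $\tr$ the normalized trace, so that $\tr(\psi_x)=\psi(x)$. We have
\begin{equation}\label{eq:partial}
(\tr\tens\id)(\psi_{v\tens x})=(L_v\psi)_x,\qquad(\id\tens\tr)(\psi_{x\tens w})=(R_w\psi)_x .
\end{equation}
Indeed, both sides of each identity are natural in $x$, and for irreducible $x$ they are scalars with the same trace. We call $\psi$ \emph{additive} if $\psi(v\tens w)=\psi(v)+\psi(w)$ for all $v,w$.

\subsection{Cocycles and the first $\ell^2$-Betti number}\label{sec:cocycles}

By definition \cite{kyed-homology}, $\bone(\hat\GG)=\dim_M\Tor_1^A(M,\CC)$. Put $m=N^2$ and let $\partial\in A^m$ be the column with entries $\partial_{(i,j)}=u_{ij}-\delta_{ij}1$. Then
\[
\ker\varps=\{x\partial\mid x\in A^{1\times m}\}\qquad\text{and}\qquad\partial^*\partial=2(N-\chi_u).
\]
Let $\Rel=\{r\in A^{1\times m}\mid r\partial=0\}$ be the set of relations.

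A \emph{cocycle} with values in a left $A$-module is a linear map $c$ on $A$ with $c(ab)=a\,c(b)+c(a)\varps(b)$. The formula $c(x\partial+\lambda1)=x\xi$ identifies the cocycles with values in $L^2$ with the closed right $M$-module
\[
Z=\{\xi\in(L^2)^m\mid r\xi=0\text{ for all }r\in\Rel\}.
\]
Under this identification, $\partial^*\xi=0$ if and only if $c(\chi_u)=0$. Denote by $P\in\MM_m(M)$ the projection onto $\{\xi\in Z\mid\partial^*\xi=0\}$, and by $\Tr$ the trace $X\mapsto\sum_\kappa h(X_{\kappa\kappa})$ on $\MM_m(M)$. The next two lemmas are standard.

\begin{lem}\label{lem:injective}
If $w$ is self-conjugate and its tensor powers contain infinitely many irreducibles, then $d(w)-\chi_w$ is injective on $L^2$.
\end{lem}
\begin{proof}
Let $p\in M$ be the projection onto the kernel. Since
\[
2(d(w)-\chi_w)=\sum_{i,j}(w_{ij}-\delta_{ij})^*(w_{ij}-\delta_{ij}),
\]
we have $w_{ij}p=\delta_{ij}p$. Hence $h(y_{st}p)=\delta_{st}h(p)$ for every irreducible $y$ in a tensor power of $w$. Bessel's inequality gives $h(p)^2\sum_yd(y)^2\leq h(p)$, so $p=0$.
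\end{proof}

\begin{lem}\label{lem:trace}
We have $\bone(\hat\GG)=\Tr(P)$. If $\Irr$ is infinite, then $\dim_MZ=\bone(\hat\GG)+1$.
\end{lem}
\begin{proof}
Let $p\in\MM_m(M)$ be the range projection of $\partial$, and let $q$ be the supremum of the right supports of the elements of $\Rel$. Then $pq=0$, the module $Z$ is the range of $1-q$, and $P=1-p-q$. The presentation of $\CC$ given by $\partial$ and $\Rel$ shows that
\[
\Tor_1^A(M,\CC)=M^{1\times m}(1-p)\big/\operatorname{span}(M\Rel).
\]
The first claim now follows from additivity and continuity of the dimension \cite[Theorem 6.7]{luck}. If $\Irr$ is infinite, then $\partial^*\partial$ is injective by Lemma \ref{lem:injective}, so $\Tr(p)=1$.
\end{proof}

\section{Computing the first $\ell^2$-Betti number from fusion rules}\label{sec:main}

We begin with an outline of the proof of Theorem \ref{thm-A}. By the Cauchy-Schwarz inequality, $\Tr(P)$ is the largest value of $|\Tr(T)|^2/\|T\|_2^2$ among the non-zero square integrable $T$ with $PT=T$. Section \ref{sec:hessian} identifies $\E(\psi)$ with the squared norm of the Hessian of $\psi$. In Section \ref{sec:lower} we show that this Hessian provides the Fourier coefficients of such a $T$, which gives one inequality. For the other, Section \ref{sec:upper} constructs an admissible function from $P$ itself. The last two subsections contain the applications.

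\subsection{The Hessian of a function}\label{sec:hessian}

Like Section \ref{sec:walks}, this subsection is valid in any rigid $C^*$-tensor category generated by a self-conjugate object $u$.

\begin{defi}
For $\psi\colon\Irr\to\RR$, objects $v,w$ and $y\in\Irr$, the \emph{Hessian} of $\psi$ is the self-adjoint operator
\[
H^\psi_{v,w}(y)=\psi_{v\tens y\tens w}-\psi_{v\tens y}\tens1-1\tens\psi_{y\tens w}+\psi(y)1\in\End(v\tens y\tens w).
\]
\end{defi}

The two middle terms do not commute in general, and their relative position is governed by the $6j$-symbols. The key observation is that the trace of their product does not see this.

\begin{lem}\label{lem:key}
Let $H=H^\psi_{v,w}(y)$. Then $\tr(H)=\big((L_v-1)(R_w-1)\psi\big)(y)$. If $L_v\psi=\psi+\lambda$ and $R_w\psi=\psi+\mu$ for constants $\lambda,\mu$, then
\[
\tr(H^2)=\big((L_v-1)(R_w-1)\psi^2\big)(y)-2\lambda\mu .
\]
In particular, $\E(\psi)=\sum_yd(y)^2\tr\big(H^\psi_{u,u}(y)^2\big)$ for every admissible $\psi$.
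\end{lem}
\begin{proof}
The first claim is clear. Write $H=T-X-Y+\psi(y)1$, with the terms in the order of the definition. Taking the partial trace over the last leg and using \eqref{eq:partial}, we find
\[
\tr(XY)=\tr\big(\psi_{v\tens y}\,(1\tens(R_w\psi)_y)\big)=(L_v\psi)(y)\,(R_w\psi)(y),
\]
because $(R_w\psi)_y$ is a scalar. In the same way, $\tr(TX)=L_v(\psi R_w\psi)(y)$ and $\tr(TY)=R_w(\psi L_v\psi)(y)$. Hence $\tr(H^2)$ is the value at $y$ of
\begin{multline*}
L_vR_w\psi^2+L_v\psi^2+R_w\psi^2+\psi^2-2L_v(\psi R_w\psi)-2R_w(\psi L_v\psi)\\
+2\psi L_vR_w\psi+2(L_v\psi)(R_w\psi)-2\psi L_v\psi-2\psi R_w\psi .
\end{multline*}
Substituting $L_v\psi=\psi+\lambda$ and $R_w\psi=\psi+\mu$ gives the stated expression.
\end{proof}

\begin{lem}\label{lem:all-objects}
If $\psi$ is admissible with finite energy, then $\sum_yd(y)^2\tr\big(H^\psi_{v,w}(y)^2\big)<\infty$ for all $v,w$.
\end{lem}
\begin{proof}
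The Hessian is compatible with direct sums in $v$ and $w$, so we may assume that $v=u^{\tens j}$ and $w=u^{\tens k}$. Put $e=(L-1)(R-1)\psi^2-2\geq0$. By Lemma \ref{lem:key}, the function $y\mapsto\tr(H^\psi_{v,w}(y)^2)$ equals
\[
(L^j-1)(R^k-1)\psi^2-2jk=\sum_{i<j}\sum_{l<k}L^iR^le .
\]
As $L$ and $R$ preserve the measure $d^2$, the series in question has sum $jk\,\E(\psi)$.
\end{proof}

\subsection{From functions to cocycles}\label{sec:lower}

\begin{prop}\label{prop:lower}
If $\psi$ is admissible with finite energy, then $\bone(\hat\GG)\,\E(\psi)\geq4$.
\end{prop}
\begin{proof}
Let $\varphi$ be the linear functional on $A$ with $(\id\tens\varphi)(x)=\psi_x$ for all corepresentations $x$. By \eqref{eq:partial}, the condition $R\psi=\psi+1$ means that
\begin{equation}\label{eq:drift}
\varphi\big(a(\chi_u-N)\big)=N\varps(a)\qquad(a\in A).
\end{equation}
Define $\Phi(X)=\varphi(\partial^*X\partial)$ for $X\in\MM_m(A)$. The number $\varphi(\partial_{(i,j)}^*\,y_{st}\,\partial_{(k,l)})$ is the entry of $H^\psi_{\bar u,u}(y)$ in position $((i,s,k),(j,t,l))$. The matrices with a single non-zero entry $\sqrt{d(y)}\,y_{st}$ form an orthonormal basis of $L^2(\MM_m(M),\Tr)$. Summing $|\Phi|^2$ over this basis gives
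\[
\sum_yd(y)\cdot N^2d(y)\tr\big(H^\psi_{\bar u,u}(y)^2\big)=N^2\E(\psi)
\]
by Lemma \ref{lem:key}. So there is $T\in L^2(\MM_m(M),\Tr)$ with $\Phi(X)=\Tr(TX)$ and $\|T\|_2^2=N^2\E(\psi)$.

Let $x\in A^m$ be a column. For $r\in\Rel$ we have $\Phi(xr)=0$. Moreover,
\[
\Phi(x\partial^*)=-2\varphi\big(\partial^*x\,(\chi_u-N)\big)=0
\]
by \eqref{eq:drift}, since $\varps(\partial^*x)=0$. As $x$ is arbitrary, $rT=0$ and $\partial^*T=0$, which means that $PT=T$. Finally, $\Tr(T)=\varphi(\partial^*\partial)=-2N$ by \eqref{eq:drift}. Therefore
\[
4N^2=|\Tr(PT)|^2\leq\Tr(P)\,\|T\|_2^2=\bone(\hat\GG)\,N^2\E(\psi).\qedhere
\]
\end{proof}

\subsection{From cocycles to functions}\label{sec:upper}

For later use we treat all subprojections of $P$.

\begin{prop}\label{prop:upper}
Let $Q\in\MM_m(M)$ be a non-zero projection with $Q\leq P$. Then there is an admissible function $\psi$ with $\E(\psi)\leq4/\Tr(Q)$. If the cocycles in the range of $Q$ vanish on all characters, then $\psi$ can be chosen additive.
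\end{prop}
\begin{proof}
Let $\K=(L^2)^{1\times m}$, and define a cocycle $c\colon A\to\K$ by $c(x\partial+\lambda1)=xQ$. Its components are the cocycles given by the columns of $Q$, so $c(\chi_u)=0$. Since $Q$ is a projection and $h$ is a trace, we have
\[
\langle c(\partial_\kappa),a\,c(\partial_\lambda)\rangle=h(aQ_{\lambda\kappa})\qquad(a\in A).
\]
Let $K(y)$ be the scalar matrix with entry $\langle c(u_{ij}),y_{st}\,c(u_{kl})\rangle$ in position $((i,s,k),(j,t,l))$. Then
\begin{equation}\label{eq:parseval}
\sum_{i,j}\|c(u_{ij})\|^2=\Tr(Q)=\sum_yd(y)\,\|K(y)\|_{\mathrm{HS}}^2 ,
\end{equation}
the second equality being Parseval's identity for the entries of $Q$.

For a corepresentation $x$, let $C_x\colon\CC^{d(x)}\to\CC^{d(x)}\tens\K$ be the operator with entries $c(x_{ij})$, and put $\Psi_x=C_x^*C_x$. The family $(\Psi_x)$ is natural with respect to intertwiners. Define $f(y)=\tr(\Psi_y)$ for $y\in\Irr$. Decomposing $x$ into irreducibles shows that $\tr(\Psi_x)=f(x)$, and that the orthogonal projection $E_x$ of $\MM_{d(x)}(\CC)$ onto $\End(x)$ maps $\Psi_x$ to $f_x$.

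Applying $c$ to the entries of $v^*v=1$ gives
\begin{equation}\label{eq:inverse}
\sum_pv_{pj}^*\,c(v_{pi})=-c(v_{ij}^*).
\end{equation}
The cocycle identity reads $C_{v\tens w}=(C_v)_{13}+v_{13}(C_w)_{23}$. By \eqref{eq:inverse}, the cross term $(C_v)_{13}^*v_{13}(C_w)_{23}$ has entries $-\langle c(v_{ij}^*),c(w_{st})\rangle$. Taking traces, we obtain
\begin{equation}\label{eq:additive}
f(v\tens w)=f(v)+f(w)-\frac{2\operatorname{Re}\langle c(\chi_v^*),c(\chi_w)\rangle}{d(v)d(w)} .
\end{equation}
As $c(\chi_u)=0$, it follows that $Lf=Rf=f+f(u)$, and $f(u)=\Tr(Q)/N$ by \eqref{eq:parseval}. So $\psi=f/f(u)$ is admissible. It is additive if $c$ vanishes on all characters.

It remains to estimate the energy. For $x=\bar u\tens y\tens u$ we have $C_x=\xi_1+\xi_2+\xi_3$, where
\[
\xi_1=(C_{\bar u})_{14},\qquad\xi_2=\bar u_{14}(C_y)_{24},\qquad\xi_3=\bar u_{14}\,y_{24}(C_u)_{34}.
\]
Write $|\xi|^2=\xi^*\xi$. Since $\bar u$ is unitary,
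\[
|\xi_1+\xi_2|^2=\Psi_{\bar u\tens y}\tens1,\qquad|\xi_2+\xi_3|^2=1\tens\Psi_{y\tens u},\qquad|\xi_2|^2=1\tens\Psi_y\tens1 .
\]
Moreover, $\xi_1^*\xi_3=-K(y)$ by \eqref{eq:inverse} applied to $v=\bar u$. Hence
\begin{equation}\label{eq:parallelogram}
\Psi_x-\Psi_{\bar u\tens y}\tens1-1\tens\Psi_{y\tens u}+1\tens\Psi_y\tens1=\xi_1^*\xi_3+\xi_3^*\xi_1=-K(y)-K(y)^*.
\end{equation}
Partial traces preserve intertwiners, so by taking adjoints we get
\[
E_{v\tens w}(S\tens1)=E_v(S)\tens1,\qquad E_{v\tens w}(1\tens S)=1\tens E_w(S).
\]
Thus $E_x$ maps the left hand side of \eqref{eq:parallelogram} to $H^f_{\bar u,u}(y)$, and $\|H^f_{\bar u,u}(y)\|_{\mathrm{HS}}\leq2\|K(y)\|_{\mathrm{HS}}$. Lemma \ref{lem:key} and \eqref{eq:parseval} now give
\[
N^2\E(\psi)=\frac1{f(u)^2}\sum_yd(y)\,\|H^f_{\bar u,u}(y)\|_{\mathrm{HS}}^2\leq\frac{4\Tr(Q)}{f(u)^2}=\frac{4N^2}{\Tr(Q)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
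If $\bone(\hat\GG)=0$, then no admissible function has finite energy, by Proposition \ref{prop:lower}. Otherwise, the same proposition shows that $4/\E(\psi)\leq\bone(\hat\GG)$ for every admissible $\psi$. Proposition \ref{prop:upper} with $Q=P$, together with Lemma \ref{lem:trace}, provides a $\psi$ for which equality holds.
\end{proof}

\subsection{Commutative fusion rules}\label{sec:commutative}

In this subsection $\C$ is a rigid $C^*$-tensor category generated by a self-conjugate object $u$. We use Theorem \ref{thm-B}, or Theorem \ref{thm-A} if $\C$ comes from a quantum group of Kac type. When the fusion rules are commutative, $L_v=R_v$ for all $v$, and these operators commute with each other. For admissible $\psi$ we then put
\[
s=(R-1)\psi^2-2\psi .
\]
Thus $s(y)$ is the mean square increment of $\psi$ in one step of the random walk started at $y$, and $\E(\psi)=\sum_yd(y)^2\big((R-1)s\big)(y)$.

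We first treat the fusion rules of $SO(3)$. Here $\Irr=\{y_k\mid k\geq0\}$, with $y_0=\one$ and $y_1\tens y_k=y_{k-1}\oplus y_k\oplus y_{k+1}$ for $k\geq1$.

\begin{lem}\label{lem:so3}
If $\C$ has the fusion rules of $SO(3)$ and $u=y_1$, then every admissible function has infinite energy.
\end{lem}
\begin{proof}
Write $d_k=d(y_k)$, and similarly for other functions. Positivity of all the $d_k$ forces $d_1\geq3$. So $d_k=\sinh((2k+1)t)/\sinh t$ for some $t\geq0$, to be read as $2k+1$ when $t=0$. For $k\geq1$ the walk moves up with probability $p_k=d_{k+1}/(d_1d_k)$ and down with probability $q_k=d_{k-1}/(d_1d_k)$, and $p_k+q_k=1-1/d_1$. With $c_k=d_kd_{k+1}/d_1$, every function $g$ satisfies
\begin{equation}\label{eq:flux}
\sum_{j\leq k}d_j^2\,\big((R-1)g\big)_j=c_k(g_{k+1}-g_k).
\end{equation}
Taking $g=\psi$ gives
\[
\delta_k:=\psi_{k+1}-\psi_k=\frac1{c_k}\sum_{j\leq k}d_j^2,\qquad s_k=p_k\delta_k^2+q_k\delta_{k-1}^2 .
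\]
Suppose that $\E(\psi)<\infty$. Taking $g=s$ in \eqref{eq:flux}, we see that $s_k$ increases to a finite limit $s_\infty$, and that
\begin{equation}\label{eq:tail}
s_\infty-s_k\leq\E(\psi)\sum_{j\geq k}\frac1{c_j} .
\end{equation}
If $t=0$, then $\delta_k\to\infty$ and so $s_k\to\infty$, a contradiction. If $t>0$, then with $\delta_\infty=d_1/(2\sinh2t)$ we have
\[
\delta_k=\frac{\delta_\infty\sinh((4k+4)t)-d_1(k+1)}{\cosh((4k+4)t)-\cosh2t}
=\delta_\infty-2d_1k\,e^{-(4k+4)t}+O(e^{-4kt}).
\]
The sequences $p_k$ and $q_k$ have constant sum and positive limits. Therefore
\[
s_\infty-s_k=p_k(\delta_\infty^2-\delta_k^2)+q_k(\delta_\infty^2-\delta_{k-1}^2)
\]
is at least a positive multiple of $ke^{-4kt}$ for large $k$. This contradicts \eqref{eq:tail}, whose right hand side is $O(e^{-4kt})$.
\end{proof}

The next lemma does not require commutativity.

\begin{lem}\label{lem:restrict}
Suppose that $v\tens\bar v=\one\oplus w$, where $w$ generates a subcategory with the fusion rules of $SO(3)$ and $w=y_1$. If $\psi$ is additive and admissible with finite energy, then $\psi(v)+\psi(\bar v)=0$.
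\end{lem}
\begin{proof}
Otherwise $\psi(w)\neq0$, since $\psi(\one)=0$. By additivity, the restriction of $\psi/\psi(w)$ to the subcategory is admissible with respect to $w$. It has finite energy by Lemma \ref{lem:all-objects}, contradicting Lemma \ref{lem:so3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Assume that $\bone(\C)>0$, and let $\psi$ be admissible with $0<\E(\psi)<\infty$. Adding a constant does not change the Hessian, so we may take $\psi(\one)=0$. The set $\Irr$ is infinite, because a function on a finite set cannot satisfy $R\psi=\psi+1$. Infinite amenable categories have vanishing $\ell^2$-Betti numbers \cite[Corollary 8.5]{psv}, so $\C$ is not amenable. By Kesten's criterion \cite{hiai-izumi}, the norm $\rho$ of $R$ on $\ell^2(\Irr,d^2)$ is less than $1$.

\medskip\noindent\textit{Step 1: $\psi$ is additive.} Let $g=(R_v-1)(R_w-1)\psi$. By Lemma \ref{lem:key} we have $g(y)^2\leq\tr(H^\psi_{v,w}(y)^2)$, so $g\in\ell^2(\Irr,d^2)$ by Lemma \ref{lem:all-objects}. Commutativity and $(R-1)\psi=1$ give $Rg=g$. Hence $g=0$, and $g(\one)=0$ is the required identity.

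\medskip\noindent\textit{Step 2: a lower bound for a potential.} By Step 1 and Lemma \ref{lem:key}, the function $e_v:=(R_v-1)s$ satisfies $e_v(y)=\tr(H^\psi_{u,v}(y)^2)\geq0$. It is summable for the measure $d^2$ by Lemma \ref{lem:all-objects}, and hence square summable, as $d\geq1$. Put
\[
\sigma=\sum_{k\geq0}R^ke_u\in\ell^2(\Irr,d^2).
\]
Then $\sigma\geq0$, and $\sigma(\one)>0$ since $e_u\neq0$ and $u$ generates $\C$. From $(R_v-1)e_u=(R-1)e_v$ we get $(R_v-1)\sigma=-e_v\leq0$ for every $v$. Choosing $v=\bar y$ and evaluating at $y$ yields
\[
\sigma(y)\geq\sigma(y\tens\bar y)\geq\frac{\sigma(\one)}{d(y)^2}.
\]

\medskip\noindent\textit{Step 3: counting.} The function $\sigma-R^n\sigma=\sum_{k<n}R^ke_u$ is non-negative, with total mass $n\E(\psi)$ for the measure $d^2$. Also $d(y)(R^n\sigma)(y)\leq\rho^n\|\sigma\|_2$. Given $D\geq2$, choose $n=O(\log D)$ with $D\rho^n\|\sigma\|_2\leq\sigma(\one)/2$. By Step 2, each $y$ with $d(y)\leq D$ contributes at least $\sigma(\one)/2$ to the total mass. So there are at most $2n\E(\psi)/\sigma(\one)$ such $y$. This proves the first statement.

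\medskip
Now let $\C$ have the fusion rules of a connected compact Lie group, and suppose that $\bone(\C)>0$. If the rank is at least two, choose irreducibles $v,w$ with linearly independent highest weights $\lambda,\mu$. The irreducible of highest weight $j\lambda+k\mu$ is contained in $v^{\tens j}\tens w^{\tens k}$, so its dimension is at most $d(v)^jd(w)^k$. This gives at least a constant times $(\log D)^2$ irreducibles of dimension at most $D$, which is impossible. The trivial group is excluded because $\Irr$ is infinite, and the circle group because it has infinitely many objects of dimension one.

The group $SO(3)$ is excluded by Lemma \ref{lem:so3}. For $SU(2)$, take $u$ to be the fundamental object. Step 1 and Lemma \ref{lem:restrict} with $v=u$ give $\psi(u)=0$, whereas $\psi(u)=1$ by admissibility.
\end{proof}

The quantum group $O_n^+$ has the fusion rules of $SU(2)$, and the quantum automorphism group of $\MM_n(\CC)$ has those of $SO(3)$ \cite{banica-orthogonal,banica-symmetries}. So Theorem \ref{thm-C} contains the degree one vanishing results of \cite{vergnioux} and \cite{kyed-raum}.

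\begin{rem}\label{rem:fib}
Let $\phi=(1+\sqrt5)/2$. Take the free product of two copies of the Fibonacci category (cf.\ \cite{bisch-jones}), and let $\C$ be its equivariantization under the flip. The irreducibles of $\C$ are $\one$, an invertible object $\mathrm{sgn}$, and self-conjugate objects $w_k$, $k\geq1$, of dimension $2\phi^k$. The fusion rules are commutative, with $\mathrm{sgn}\tens w_k=w_k$ and
\[
w_1\tens w_k=w_{k-1}\oplus w_k\oplus w_{k+1},\qquad w_0:=\one\oplus\mathrm{sgn}.
\]
For $u=w_1$, the walk moves up from $w_k$ with probability $1/2$ and down with probability $1/(2\phi^2)$. The admissible function is unique up to a constant, with increments $\psi(w_{k+1})-\psi(w_k)=2\phi-\sqrt5\,\phi^{-2k}$. Hence
\[
s(w_k)=s_\infty-4\sqrt5\,\phi^{1-2k}+O(\phi^{-4k}).
\]
Summing as in \eqref{eq:flux} gives $\E(\psi)=\lim_k2\phi^{2k}\big(s(w_{k+1})-s(w_k)\big)=8\sqrt5$. So $\bone(\C)=1/(2\sqrt5)$, and the bound in Theorem \ref{thm-C} cannot be improved.
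\end{rem}

\subsection{The first $\ell^2$-Betti number of $\hat U_n^+$}

We return to a quantum group $\GG$ of Kac type. The following bound involves the number of generators of the fusion algebra rather than the size of $u$, which explains why $\bone(\hat U_n^+)$ does not grow with $n$.

\begin{prop}\label{prop:rank}
Suppose that $\Irr$ is infinite, that the algebra spanned by the characters is generated by $\chi_{v_1},\dots,\chi_{v_r}$, and that no additive admissible function has finite energy. Then $\bone(\hat\GG)\leq r-1$.
\end{prop}
\begin{proof}
Consider the bounded $M$-linear map $Z\to(L^2)^r$ sending a cocycle $c$ to $(c(\chi_{v_i}))_i$. By the cocycle identity, its kernel consists of cocycles vanishing on all characters. The kernel is thus the range of a projection $Q\leq P$, and $Q=0$ by Proposition \ref{prop:upper}. So $\dim_MZ\leq r$, and Lemma \ref{lem:trace} applies.
\end{proof}

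We use this to recover the main result of \cite{kyed-raum}. By \cite{banica-unitary}, the irreducibles of $U_n^+$ are the words in the defining corepresentation $v$ and its conjugate. For a word $y$ one has $y\tens v=yv\oplus y'$ if $y=y'\bar v$, and $y\tens v=yv$ otherwise; the same holds with $v$ and $\bar v$ interchanged. The character algebra is therefore generated by $\chi_v$ and $\chi_{\bar v}$, and Lemma \ref{lem:restrict} applies to $v$. For $u=v\oplus\bar v$, an additive admissible function satisfies $\psi(v)+\psi(\bar v)=2$, so it has infinite energy. Proposition \ref{prop:rank} gives $\bone(\hat U_n^+)\leq1$.

For the converse, let $f$ be the indicator function of the words beginning with $v$, and let $\varphi$ be the functional on $A$ with $(\id\tens\varphi)(x)=f_x$. The operators $f_{y\tens u}-f_y\tens1$ vanish for words $y$ of length at least two. So there is a cocycle $c\colon A\to A$ determined by
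\[
h(b\,c(a))=\varphi(ba)-\varphi(b)\varps(a).
\]
Inspecting the words of length at most one gives $c(\chi_v)=n$ and $c(\chi_{\bar v})=-\chi_v^*$. Symmetrically, there is a cocycle $c'$ with $c'(\chi_v)=-\chi_v$ and $c'(\chi_{\bar v})=n$. If $c(\cdot)\xi+c'(\cdot)\eta=0$ with $\xi,\eta\in L^2$, then $n\xi=\chi_v\eta$ and $n\eta=\chi_v^*\xi$. Hence $(n^2-\chi_{v\tens\bar v})\xi=0$, and $\xi=\eta=0$ by Lemma \ref{lem:injective}. Thus $\dim_MZ\geq2$, and $\bone(\hat U_n^+)=1$ for all $n\geq2$.

\begin{rem}
We do not know whether the higher $\ell^2$-Betti numbers are determined by the fusion rules and dimensions. Nor do we know whether two categories with the same fusion rules but different dimensions can have different first $\ell^2$-Betti numbers.
\end{rem}

\appendix
\section{}

In this appendix we prove Theorem \ref{thm-B}, by carrying out the arguments of Sections \ref{sec:lower} and \ref{sec:upper} in the tube algebra. Let $\C$ be a strict rigid $C^*$-tensor category with irreducible unit $\one$, generated by a self-conjugate object $u$. We follow the conventions of \cite[Section 2]{krvv} and omit the symbol $\tens$ between objects. Thus $(\beta,\alpha)$ is the space of morphisms $\alpha\to\beta$, and $s_\alpha\in(\alpha\bar\alpha,\one)$, $t_\alpha\in(\bar\alpha\alpha,\one)$ are standard solutions of the conjugate equations. For tensor products we use the nested solutions, and $s_{\bar\alpha}=t_\alpha$, $t_{\bar\alpha}=s_\alpha$. Here $\Tr$ denotes the unnormalized categorical trace.

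For objects $X,Y$ put $\A(X,Y)=\bigoplus_{y\in\Irr}(Xy,yY)$. This is a space of matrices over the tube algebra $\A=\bigoplus_{i,j\in\Irr}\A(i,j)$. Every $V\in(X\alpha,\alpha Y)$ defines an element $[V]\in\A(X,Y)$, and
\begin{gather*}
[(1\tens T)V]=[V(T\tens1)],\qquad[V]\cdot[V']=[(V\tens1)(1\tens V')],\\
[V]^\#=[(t_\alpha^*\tens1)(1\tens V^*\tens1)(1\tens s_\alpha)].
\end{gather*}
The trace $\tau$ of $\A$ makes the summands of $\A(X,Y)$ orthogonal, with $\|[V]\|_2^2=\Tr(V^*V)/d(y)$ for $V\in(Xy,yY)$. The algebra $\A(\one,\one)$ is the fusion algebra, with basis $\chi_y=[1_y]$. The counit $\varrho$ sends $[V]\in\A(\one,X)$ to $(\Tr_\alpha\tens\id)(V)\in(\one,X)$. By \cite{psv}, $\bone(\C)$ is the dimension over $\A''$ of $\Ext^1_\A(\CC,L^2(\A)^0)$, where $L^2(\A)^0$ is the non-degenerate part of the right module $L^2(\A)$.

For $x=\alpha\beta\gamma$, define
\[
\iota_{\alpha|\beta|\gamma}=[t_\alpha^*\tens1_\beta\tens s_\gamma^*\tens1_{\bar\beta\bar\alpha}]\in\A(\beta\bar\beta,x\bar x),\qquad\text{so that}\quad
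\iota_{\alpha|\beta|\gamma}^\#=[1_{\alpha\beta}\tens s_\gamma\tens1_{\bar\beta}\tens t_\alpha].
\]
Put $a_x=\iota_{\one|\one|x}$, $b_x=\iota_{x|\one|\one}$ and $\partial_x=b_x-a_x$. Then $\varrho(\partial_x)=0$. We identify $W\in\End(x)$ with $[W\tens1_{\bar x}]\in\A(x\bar x,x\bar x)$. The rules above and the conjugate equations give
\begin{align}
\iota_{\alpha'|\beta'|\gamma'}\cdot\iota_{\alpha|\alpha'\beta'\gamma'|\gamma}&=\iota_{\alpha\alpha'|\beta'|\gamma'\gamma},\label{eq:A1}\\
\iota_{\alpha|\beta|\gamma}\cdot W\cdot\iota_{\alpha|\beta|\gamma}^\#&=(\Tr_\alpha\tens\id\tens\Tr_\gamma)(W),\label{eq:A2}\\
a_{\alpha\beta}\cdot W\cdot\iota_{\alpha|\beta|\one}^\#&=[(1_\alpha\tens s_\beta^*)(W\tens1_{\bar\beta})],\label{eq:A3}\\
b_{\alpha\beta}\cdot\iota_{\one|\alpha|\beta}^\#&=\chi_{\bar\beta}\cdot b_\alpha .\label{eq:A4}
\end{align}
The case $\beta=\one$ of \eqref{eq:A3} reads $a_\alpha\cdot W\cdot b_\alpha^\#=[W]$. Writing $\partial=\partial_u$, we obtain $\partial\cdot\partial^\#=2(d(u)-\chi_u)$.

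\begin{lem}\label{lem:tube-trace}
Let $P$ be the largest projection in the von Neumann algebra of $\A(u\bar u,u\bar u)$ such that $P\cdot\partial^\#=0$ and $P\cdot r=0$ whenever $\partial\cdot r=0$. Then $\bone(\C)=\tau(P)$.
\end{lem}
\begin{proof}
For $V\in(\bar u\alpha,\bar u\alpha X)$ put $V'=(1_u\tens V)(s_u\tens1)\in(u\bar u\alpha,\alpha X)$. The conjugate equations give $b_u\cdot[V']=[V]$, so
\begin{equation}\label{eq:A5}
\partial\cdot[V']=[V]-[(\Tr_{\bar u}\tens\id)(V)].
\end{equation}
Every irreducible embeds into a power of $\bar u$. By induction, the kernel of $\varrho$ on $\A(\one,X)$ is therefore $\partial\cdot\A(u\bar u,X)$. So $\partial$ and $\varrho$ form the beginning of a projective resolution of $\CC$. The $1$-cocycles are then the square integrable vectors $\xi$ with $\xi\cdot r=0$ whenever $\partial\cdot r=0$, and the coboundaries are the vectors $\eta\cdot\partial$. The latter form the range of a bounded module map, which has the same dimension as its closure. The orthogonal complement of the coboundaries in the cocycles is the range of right multiplication by $P$, and the claim follows by additivity of the dimension.
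\end{proof}

Fix $y\in\Irr$ and let $x=\bar uyu$. Put
\[
e_0=a_x,\quad e_1=\iota_{\bar u|\one|yu},\quad e_2=\iota_{\bar uy|\one|u},\quad e_3=b_x,\quad j=\iota_{\bar uy|u|\one}.
\]
For $k<l$, write $x=\alpha\beta\gamma$, where $\beta$ is the product of the factors number $k+1,\dots,l$ of $x$. By \eqref{eq:A1},
\begin{equation}\label{eq:A6}
e_k=a_\beta\cdot\iota_{\alpha|\beta|\gamma},\qquad e_l=b_\beta\cdot\iota_{\alpha|\beta|\gamma}.
\end{equation}
In particular, $\partial\cdot j=e_3-e_2$. For a function $\psi$ we put $\psi_{kl}=1_\alpha\tens\psi_\beta\tens1_\gamma$, so that
\[
H^\psi_{\bar u,u}(y)=\psi_{03}-\psi_{02}-\psi_{13}+\psi_{12}.
\]

For $W\in\End(x)$, let $V_W=(1_{\bar uy}\tens s_u^*)(W\tens1_{\bar u})$ and $X_W=[V_W']$. The map $W\mapsto V_W'$ is a composition of two Frobenius reciprocity unitaries. So $W\mapsto\sqrt{d(y)}\,X_W$ is a unitary from $\End(x)$ onto the $y$-summand of $\A(u\bar u,u\bar u)$.

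By \eqref{eq:A3} we have $e_0\cdot W\cdot j^\#=[V_W]$. Both $e_1$ and $j$ factor through $\iota_{\bar u|yu|\one}$ by \eqref{eq:A1}, so \eqref{eq:A2} and \eqref{eq:A3} give $e_1\cdot W\cdot j^\#=[(\Tr_{\bar u}\tens\id)(V_W)]$. Hence, by \eqref{eq:A5},
\begin{equation}\label{eq:A7}
\partial\cdot X_W=(e_0-e_1)\cdot W\cdot j^\# .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Let first $\psi$ be admissible with finite energy. Define $\varphi$ on $\A(\one,\one)$ by $\varphi(\chi_z)=d(z)\psi(z)$, so that $\varphi([W])=\Tr(W\psi_\alpha)$ for $W\in\End(\alpha)$. By \eqref{eq:A2}, \eqref{eq:A3} and \eqref{eq:A6}, we have $\varphi(e_k\cdot W\cdot e_l^\#)=\Tr(W\psi_{kl})$ for $k<l$. So \eqref{eq:A7} gives
\[
\varphi(\partial\cdot X_W\cdot\partial^\#)=\varphi\big((e_0-e_1)\cdot W\cdot(e_3-e_2)^\#\big)=\Tr\big(WH^\psi_{\bar u,u}(y)\big).
\]
By Lemma \ref{lem:key} there is thus a square integrable $T$ with
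\[
\varphi(\partial\cdot X\cdot\partial^\#)=\tau(T\cdot X),\qquad\|T\|_2^2=d(u)^2\E(\psi).
\]
It satisfies $T\cdot r=0$ whenever $\partial\cdot r=0$. The condition $L\psi=\psi+1$ says that $\varphi((\chi_u-d(u))\cdot z)=d(u)\varrho(z)$ for $z\in\A(\one,\one)$. This gives $T\cdot\partial^\#=0$ and $\tau(T)=-2d(u)$. Therefore $T=T\cdot P$, and the Cauchy-Schwarz inequality yields $\tau(P)\E(\psi)\geq4$.

Conversely, suppose that $P\neq0$. Define a right module map $c$ on $\ker\varrho$ by $c(\partial\cdot X)=P\cdot X$. Then $c(\partial)=P$ and $c(\chi_u-d(u))=0$. Put $f(z)=\|c(\partial_z)\|_2^2/d(z)$ for $z\in\Irr$. If isometries $w_i\in(\beta,z_i)$ decompose $\beta$ into irreducibles and $\bar w_i$ are their conjugates, then $\partial_\beta=\sum_i\partial_{z_i}\cdot[w_i^*\tens\bar w_i^*]$. It follows that
\begin{equation}\label{eq:A8}
\langle c(\partial_\beta),c(\partial_\beta)\cdot W\rangle=\Tr(Wf_\beta)\qquad(W\in\End(\beta)).
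\end{equation}
In particular, $f(u)=\tau(P)/d(u)$.

For objects $\alpha,\beta$, put $\iota'=\iota_{\one|\alpha|\beta}$ and $\iota''=\iota_{\alpha|\beta|\one}$. Then \eqref{eq:A1}--\eqref{eq:A4} give $\partial_{\alpha\beta}=\partial_\alpha\cdot\iota'+\partial_\beta\cdot\iota''$ and
\[
\partial_\alpha\cdot\iota'\cdot\iota''^{\#}=(d(\alpha)-\chi_\alpha)\cdot a_\beta,\qquad
\partial_\beta\cdot\iota''\cdot\iota'^{\#}=(\chi_{\bar\beta}-d(\beta))\cdot b_\alpha .
\]
So $c(\partial_\alpha)\cdot\iota'$ and $c(\partial_\beta)\cdot\iota''$ are orthogonal if $\alpha=u$ or $\beta=u$. In these cases \eqref{eq:A2} and \eqref{eq:A8} show that $f(\alpha\beta)=f(\alpha)+f(\beta)$. Hence $\psi=f/f(u)$ is admissible.

Finally, let $\xi_k=c(e_k-e_{k-1})$. By \eqref{eq:A2}, \eqref{eq:A6} and \eqref{eq:A8}, we have
\[
\langle c(e_l-e_k),c(e_l-e_k)\cdot W\rangle=\Tr(Wf_{kl})\qquad(k<l),
\]
and therefore
\[
\Tr\big(WH^f_{\bar u,u}(y)\big)=\langle\xi_3,\xi_1\cdot W\rangle+\langle\xi_1,\xi_3\cdot W\rangle .
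\]
Since $\xi_3=P\cdot j$, equation \eqref{eq:A7} gives $\langle\xi_3,\xi_1\cdot W\rangle=-\tau(P\cdot X_W)$. Define $K(y)\in\End(x)$ by $\Tr(WK(y))=\tau(P\cdot X_W)$. Then $H^f_{\bar u,u}(y)=-K(y)-K(y)^*$, and Parseval's identity gives
\[
\sum_yd(y)\Tr(K(y)^*K(y))=\|P\|_2^2=\tau(P).
\]
Thus $d(u)^2\E(\psi)\leq4\tau(P)/f(u)^2$, that is, $\E(\psi)\leq4/\tau(P)$. Together with the first part and Lemma \ref{lem:tube-trace}, this completes the proof.
\end{proof}

\end{document}
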